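\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oQ}{\overline{Q}}

\title{The Taylor--Socolar hull from an alternation rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, starting from the matching rules, of Lee and Moody's description of the hull of the Taylor--Socolar tilings. The two rules reduce to a single alternation condition on the directions of the stripes. Its solutions are given by the lowest nonzero $2$-adic digit of $x-q$, where $x$ runs over the tile centers and $q$ lies in the completion $\oQ$ of the Eisenstein integers.

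The tilings without a one-colored vertex form the unique minimal subset of the hull. They lie over $\oQ$ in fibers of sizes $1$, $2$, $6$ and $12$, each of which is one orbit of a reflection group. The remaining tilings form four translation orbits, which corrects the original count of two. Every tiling is described by regular model sets.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the family of aperiodic tilings discovered by Joan Taylor \cite{Taylor} and developed by her with Joshua Socolar \cite{ST}. Each is the ordinary honeycomb with markings on its hexagons, see Fig.~\ref{tiles}.

A hexagon carries a black {\bf stripe}, parallel to a short diameter and displaced from it by a small distance $\epsilon$. We call the ends of the long diameter perpendicular to the stripe the {\bf poles}. Each pole is cut off by a black corner mark, which meets the two edges at that pole at distance $\epsilon$ from their midpoints, on the side of the pole. The long diameter lying $\pi/6$ clockwise of the stripe is red, and the one lying $\pi/6$ counterclockwise is blue. The diameter through the poles is {\bf split} into a red half and a blue half. With three directions for the stripe, two for its displacement and two ways to color the split diameter, there are twelve tiles up to translation. The {\bf parity} of a tile, white or gray, records which half the stripe crosses. The rules are:

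\begin{itemize}
\item[{\bf R1}] black lines continue across every edge;
\item[{\bf R2}] the two diameters that prolong an edge, one at each end, have different colors where they touch it.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\foreach \s/\fl/\ca/\cb in {0/white/red/blue, 2.6/lightgray/blue/red}{
\begin{scope}[shift={(\s,0)}]
\draw[fill=\fl] (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\draw[blue,thick] (210:1)--(30:1);
\draw[red,thick] (150:1)--(330:1);
\draw[color=\ca,thick] (0,0)--(0,1);
\draw[color=\cb,thick] (0,0)--(0,-1);
\draw[line width=2pt] (-0.866,0.15)--(0.866,0.15);
\draw[line width=2pt] (-0.303,0.825)--(0,0.3)--(0.303,0.825);
\draw[line width=2pt] (-0.303,-0.825)--(0,-0.3)--(0.303,-0.825);
\end{scope}}
\end{tikzpicture}
\caption{A white tile and a gray tile. The other ten are their rotations.}
\label{tiles}
\end{figure}

Fix the lattice $Q$ of tile centers and let $X_Q$ be the set of all tilings obeying the rules. Lee and Moody \cite[Thm.~6.9]{LM} described $X_Q$ by means of a mapping $\xi$ onto the $2$-adic completion $\oQ$. They found a minimal part on which $\xi$ is $1:1$, $2:1$, $6:1$ or $12:1$, together with countably many exceptional tilings, and they showed that all the tilings are model sets \cite[\S7]{LM}. Our purpose is to give a simple proof of these results, Theorems~\ref{main} and~\ref{modelsets}. No result about these tilings is assumed. Two assertions of \cite[Thm.~6.9]{LM} about the exceptional tilings need correction, see Remark~\ref{correction}.

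The simplification comes from forgetting everything about a tile except the direction of its stripe. Both rules then say the same thing: along each line of tiles, two of the three directions must alternate. A rectangle of four tiles is enough to solve this condition. The forgotten markings return as one free sign on each of a few mirror lines, and symmetry decides which signs occur in the minimal part.

Let us indicate what is owed to earlier work. Socolar and Taylor \cite{ST} show from diagrams that one small black ring forces a periodic array of rings, and that the tiles in the holes obey the original rules. Our \S\ref{triangulation} follows that plan. They also found the exceptional tilings and discussed the local isomorphism classes. Lee and Moody take the hierarchy from \cite{ST}, rebuild the displacements and the colors by separate geometric arguments on nested triangles, and treat each kind of singular tiling by its own argument. We use their mapping $\xi$ and their terminology, and we extend to all fibers a symmetry argument that they apply to the fibers of size six.

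The black lines are equivalent to the arrows on Penrose's hexagon \cite{Penrose}. That the colors behave like a second, larger copy of them is seen in \cite{ST2} and in the double hexagon treatment \cite{LM2}, whose proof of the hierarchy is for nonsingular tilings. Our formula for the stripe directions is Frettl\"oh's description of the half-hex tiling \cite{Dirk}, see \cite[Eq.~(1)]{BGG}. Baake, G\"ahler and Grimm \cite{BGG} study the minimal hull through inflation, the half-hex factor and computer algebra, and Akiyama and Lee \cite{AL} verify pure point spectrum by computer. The consequences of {\bf R1} alone are studied in \cite{WW,Cheritat}. Conditions along lines that force a last-nonzero-digit function also appear, in another setting, in the Sudoku puzzles of Greenfeld and Tao \cite{GT}. We have not found the alternation rule, or the proof based on it, in the literature.

\section{The tiles}\label{thetiles}

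Identify $\RR^2$ with $\mathbb C$ and put
\[
\omega=e^{2\pi i/3},\qquad \theta=1+2\omega=i\sqrt3,\qquad Q=\ZZ[\omega],\qquad P=\theta^{-1}Q .
\]
The hexagon with center $x\in Q$ has vertices $x\pm\theta\omega^j/3$. Thus the set of all vertices is $P\setminus Q$, the union of the two cosets $Q\pm\theta/3$. Let
\[
D=\{1,\omega,\omega^2,\ \theta,\theta\omega,\theta\omega^2\}.
\]
A {\bf line} is a set $x+\ZZ d$ with $x\in Q$ and $d\in D$, directed by $d$. It is an {\bf $a$-line} if $|d|=1$ and a {\bf $w$-line} otherwise. Rule {\bf R1} compares consecutive tiles of an $a$-line, and {\bf R2} compares consecutive tiles of a $w$-line.

Write $[x]$ for the residue of $x$ in the field $Q/2Q=\FF_4=\{0,1,\omega,\omega^2\}$. Any two distinct nonzero residues add up to the third. Since $[\theta]=1$, each nonzero residue belongs to exactly two elements of $D$, and these are perpendicular. The {\bf type} $\tau(x)\in\FF_4^\times$ of the tile at $x$ is the residue of a unit vector parallel to its stripe.

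For each $d\in D$ we give the tile at $x$ an {\bf entry sign} and an {\bf exit sign}.
\begin{itemize}
\item If $|d|=1$, they are read on the edges facing $x-d$ and $x+d$ respectively. The sign is $+$ when the black line meets the edge to the left of the directed line $x+\RR d$.
\item If $|d|=\sqrt3$, the entry sign is $+$ when the tile is blue at $x-d/3$, and the exit sign is $+$ when it is red at $x+d/3$.
\end{itemize}
Both rules now read: \emph{the exit sign at $x$ equals the entry sign at $x+d$}. Moreover the signs obey the same table for all six values of $d$:
\begin{equation}\label{table}
\begin{array}{c|ccc}
\tau(x)/[d] & 1 & \omega & \omega^2\\ \hline
(\text{entry},\text{exit}) & (+,+)\text{ or }(-,-) & (-,+) & (+,-)
\end{array}
\end{equation}
To check this we may rotate by a multiple of $2\pi/3$ and assume that $\tau(x)=1$, as in Fig.~\ref{tiles}. The first column concerns $d=1$ and $d=\theta$. Its two independent choices are the displacement of the stripe and the coloring of the split diameter. The second concerns $d=\omega^2$, for which the entry pole is on the right and the exit pole on the left, and $d=\theta\omega^2$, which runs along the red diameter. The third concerns $d=\omega$, for which the sides are reversed, and $d=\theta\omega$, which runs along the blue diameter.

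Let $\tau:Q\to\FF_4^\times$ be any function. A point $x$ of a line with direction $d$ is a {\bf switch} of that line if $\tau(x)\ne[d]$. A line with no switch is {\bf free}. We call $\tau$ {\bf alternating} if, on every line, consecutive switches have different types.

\begin{prop}\label{reduction}
A function $\tau$ is the type function of a tiling in $X_Q$ if and only if it is alternating. The tilings with this type function then correspond bijectively to the choices of one sign for each free line.
\end{prop}

\begin{proof}
A tile amounts to a type together with six pairs of signs allowed by \eqref{table}. So, once $\tau$ is fixed, the lines can be treated independently. Along a line the sign changes exactly at the switches, from $-$ to $+$ at one type and from $+$ to $-$ at the other. If there is a switch, this is possible precisely when the two types alternate, and all the signs on the line are then determined. On a free line the sign is constant and arbitrary.
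\end{proof}

\section{The $Q$-adic completion}\label{completion}

Let $\ZZ_2$ be the ring of $2$-adic integers. The completion of $Q$ with respect to the subgroups $2^kQ$ is the compact ring $\oQ=\ZZ_2+\ZZ_2\omega$. The residue map extends to $\oQ$, and the units are the elements with nonzero residue. We regard both $\oQ$ and $\QQ(\omega)$ as subsets of $\QQ_2+\QQ_2\omega$. As $\theta$ is a unit, $P\subset\oQ$. The closure of the line $L=x+\ZZ d$ in $\oQ$ is $\overline L=x+\ZZ_2d$, a set of Haar measure $0$.

Every nonzero $z\in\oQ$ is uniquely of the form $2^ku$ with $u$ a unit. Its {\bf lowest digit} is $\ell(z):=[u]$. We say that $\tau:Q\to\FF_4^\times$ is {\bf centered} at $q\in\oQ$ if
\[
\tau(x)=\ell(x-q)\qquad\text{for all }x\in Q\text{ with }x\ne q .
\]
There is one such function if $q\notin Q$, and there are three if $q\in Q$.

\begin{lemma}\label{lines}
Let $\tau$ be centered at $q$ and let $L$ be a line. If $q\in\overline L$, then $L$ has no switch other than possibly $q$. If $q\notin\overline L$, then $L$ has switches and their types alternate. In particular $\tau$ is alternating.
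\end{lemma}

\begin{proof}
Let $L=x+\ZZ d$. Since $d$ is a unit, we can write $(x-q)/d=\alpha+\beta\omega$ with $\alpha,\beta\in\ZZ_2$. Then
\[
\tau(x+nd)/[d]=\ell(n+\alpha+\beta\omega)\qquad\text{whenever }x+nd\ne q .
\]
We have $q\in\overline L$ exactly when $\beta=0$, and then the right side is $1$. Otherwise let $2^k$ be the largest power of $2$ dividing $\beta$. The right side is $1$ unless $n+\alpha=2^km$ with $m\in\ZZ_2$, in which case it is $[m]+\omega$. These $n$ form an arithmetic progression along which $m$ increases by $1$ at each step.
\end{proof}

\section{The triangulation}\label{triangulation}

We now show that there are no other alternating functions. Points of $Q$ at distance $1$ are called neighbors.

\begin{lemma}\label{step}
If $\tau$ is alternating, there is a $c\in Q$ such that $\tau(x)=[x-c]$ for all $x\notin c+2Q$.
\end{lemma}

\begin{proof}
We need only the following case of alternation:
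\begin{equation}\label{star}
\text{if }y-x\in\pm D\text{ and }\tau(x)=\tau(y),\text{ then }\tau(x)=[y-x].
\end{equation}
Call two neighbors $x,y$ {\bf linked} if neither has type $[y-x]$. By \eqref{star} their types then differ, so that $\tau(y)=\tau(x)+[y-x]$.

For any $x$, let $R(x)$ consist of the four neighbors $y$ with $[y-x]\ne\tau(x)$. They are the corners of a rectangle whose sides are given by the two vectors of $D$ with residue $\tau(x)$. (For $\tau(x)=1$ the corners are $x\pm\omega$, $x\pm\omega^2$ and the sides are $1,\theta$.) By \eqref{star} no corner has type $\tau(x)$. This has two consequences.

First, the ends of a short side are linked, so links exist. Second, by \eqref{star} again, adjacent corners have different types. As $y$ goes around the rectangle, $\tau(y)$ and $[y-x]$ therefore both alternate between the two nonzero values other than $\tau(x)$. They agree at all four corners or at none. Hence a point $x$ that has a link is linked to every point of $R(x)$.

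Take a point $x_0$ with a link, choose $c$ with $[x_0-c]=\tau(x_0)$, and put $K=Q\setminus(c+2Q)$. Suppose that $x\in K$ has a link and satisfies $\tau(x)=[x-c]$. Its neighbors in $K$ are exactly the points $y\in R(x)$. Each of them is linked to $x$ and so satisfies $\tau(y)=[x-c]+[y-x]=[y-c]$. Thus both properties spread from $x_0$ along paths in $K$. Finally, $K$ is connected, since a path through a point of $c+2Q$ can be diverted around the six neighbors of that point, all of which lie in $K$.
\end{proof}

\begin{prop}\label{classification}
Every alternating function is centered at a unique $q\in\oQ$. If two alternating functions agree on a set that meets every coset of $2^kQ$ in $Q$, then their centers are congruent modulo $2^k$.
\end{prop}

\begin{proof}
Let $c_0$ be given by Lemma~\ref{step} for $\tau_0:=\tau$, and put $\tau_1(y):=\tau_0(c_0+2y)$. On the line $c_0+2y+\ZZ d$, the points outside $c_0+2Q$ have type $[d]$ and are not switches. So $\tau_1$ is again alternating. Repeating this gives $c_k$ and $\tau_k$ for all $k$. Put $q=\sum_{k\ge 0}2^kc_k$. If $x-q$ is $2^k$ times a unit, then $x=\sum_{j<k}2^jc_j+2^ky$ with $y\in Q$ and $[y-c_k]\ne0$, whence
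\[
\tau(x)=\tau_k(y)=[y-c_k]=\ell(x-q).
\]

Now suppose that two centers satisfy $q-q'=2^ju$ with $j<k$ and $u$ a unit. The given set contains an $x$ with $x-q\equiv2^j\omega u$ modulo $2^{j+1}$. Then $\ell(x-q)=\omega[u]$ differs from $\ell(x-q')=(\omega+1)[u]$. This proves the second statement, and with it uniqueness.
\end{proof}

The points of $Q\cap(q+2^k\oQ)$ are the vertices of a triangulation of side $2^k$. If $x-q$ is $2^k$ times a unit, then $x$ is the midpoint of an edge of length $2^{k+1}$, and the formula $\tau(x)=\ell(x-q)$ puts the stripe along this edge. So $q$ is the parameter that \cite{LM} attaches to the nested triangles of the tiling.

\section{The hull}\label{hull}

\subsection{The mapping $\xi$}
Write $\Lambda(x)$ for the tile of $\Lambda\in X_Q$ at $x$, regarded as one of the twelve tiles. In the product topology, which is the usual local topology, $X_Q$ is compact. Two tilings are {\bf LI} (locally indistinguishable) if they have the same finite patches up to translation, that is, if their $Q$-orbits have the same closure.

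Let $\xi(\Lambda)$ be the center of the type function of $\Lambda$. By Propositions~\ref{reduction} and~\ref{classification} and Lemma~\ref{lines}, the mapping $\xi:X_Q\to\oQ$ is well defined, continuous and onto.

Let $G$ be the symmetry group of the unmarked honeycomb. It acts on $X_Q$ if we agree, as in \cite{ST}, that the elements which reverse orientation also exchange red and blue. Each $g\in G$ extends to an affine map of $\QQ_2+\QQ_2\omega$ preserving $\oQ$. Its linear part $g_0$ acts on $Q/2Q$, carries the type of a tile to the type of its image, and satisfies $\ell(g_0z)=g_0\ell(z)$. Hence
\[
\xi(g\Lambda)=g\,\xi(\Lambda)\qquad(g\in G).
\]

\subsection{Exceptional cases}
A line $L$ has {\bf infinite level} for $q$ if $q\in\overline L$, which means that $L$ contains triangle vertices of all scales. If there is no such line, then $q$ and the tilings over it are {\bf generic}; otherwise they are {\bf singular}. The singular points contain $Q$ and form a countable union of null sets, so they are dense and of measure $0$. We write $X_Q^{gen}$ for the set of generic tilings.

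\begin{lemma}\label{positions}
If $q\in Q$, the lines of infinite level are the six lines through $q$. If $q\in P\setminus Q$, they are the three $w$-lines along the edges at the vertex $q$. For every other $q$ there is at most one.
\end{lemma}

\begin{proof}
The real line through $L$ has a linear equation with rational coefficients, and this equation also holds on $\overline L$. So distinct parallel lines have disjoint closures, and the closures of two nonparallel lines can share only the point where the real lines cross. These real lines are the mirrors of the honeycomb. They cross only at centers (six mirrors), at vertices (the three along the edges), and at midpoints of edges. A midpoint lies in $\frac12Q\setminus Q$, and hence not in $\oQ$. Conversely, a center or vertex on the real line through $L=x+\ZZ d$ has the form $x+md/3$ with $m\in\ZZ$, and so lies in $\overline L$.
\end{proof}

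Following \cite{LM}, we call the points of $Q$ the {\bf CHT} points (central hexagon tilings) and those of $P\setminus Q$ the {\bf iCw-L} points (infinite concurrent $w$-lines).

\subsection{Color at a vertex}
A vertex is a {\bf defect}, red or blue, if the three diameters ending there all show that color at it. The tilings with a defect are the {\bf SiCw-L} tilings of \cite{LM}. The next lemma corresponds to \cite[Thm.~3]{ST} and \cite[Prop.~5.2]{LM}.

\begin{lemma}\label{defect}
If $\Lambda$ has a defect at $p$, then $\xi(\Lambda)=p$.
\end{lemma}

\begin{proof}
Applying a half-turn if necessary, we may assume that the three tiles at $p$ have centers $p+d/3$ with $d\in\{\theta,\theta\omega,\theta\omega^2\}$. The color of such a tile at $p$ is recorded by its entry sign in direction $d$. This equals the entry sign at the first switch among the points $p+md/3$, $m=1,4,7,\dots$

Suppose that $p-\xi(\Lambda)=2^ku$ with $u$ a unit, and consider the two directions with $[d]\ne[u]$. For both of them
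\[
\frac{\tau(p+md/3)}{[d]}=\frac{\ell(2^ku+md/3)}{[d]}=
\begin{cases}
1&\text{if }2^k\nmid m,\\
[u]/[d]+[m/2^k]&\text{if }2^k\mid m,
\end{cases}
\]
and the last value is $\omega$ or $\omega^2$. So the first switch occurs at the same $m$ in both directions, and the two ratios there are different. By \eqref{table} the entry signs are different, and $p$ is not a defect.
\end{proof}

\subsection{The structure of the hull}
Let $X_Q^\dagger$ be the set of tilings without a defect. Let $X_Q^b$ and $X_Q^r$ be the sets of those with a blue and with a red defect.

\begin{prop}\label{fibers}
The fiber $\xi^{-1}(q)$ is as in the following table. Its members without a defect form a single orbit under the stabilizer of $q$ in $G$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}\hline
$q$ & in $X_Q^\dagger$ & in $X_Q^b$ & in $X_Q^r$\\ \hline\hline
generic & $1$ & $0$ & $0$\\
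with one line of infinite level & $2$ & $0$ & $0$\\
in $P\setminus Q$ & $6$ & $1$ & $1$\\
in $Q$ & $12$ & $0$ & $0$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
By Lemma~\ref{positions} the four rows cover all cases. By Lemma~\ref{defect} a defect can occur only in the third, and only at $q$.

If $q\notin Q$, there is one type function, and by Lemma~\ref{lines} its free lines are the lines of infinite level. Proposition~\ref{reduction} then gives $1$, $2$ and $8$ tilings in the first three rows. In the second row, reflection in the free line fixes $q$ and reverses the sign on that line, so it exchanges the two tilings. In the third row, the three signs specify the three colors at the vertex $q$. Two of the eight choices give defects. The other six form one orbit, since the rotations about $q$ permute the three colors cyclically, and a reflection fixing $q$ turns one red into two.

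If $q\in Q$, there are three choices for $\tau(q)$. For each, the free lines are the two lines through $q$ with $[d]=\tau(q)$. So there is exactly one tiling for each of the twelve choices of the tile at $q$. The symmetries of that hexagon permute these choices transitively: rotations give the six positions of the stripe, and reflection in the split diameter keeps the stripe and exchanges the colors of the two halves.
\end{proof}

\begin{theorem}\label{main}
The hull $X_Q$ is the disjoint union of $X_Q^\dagger$, $X_Q^b$ and $X_Q^r$, and the following hold.
\begin{itemize}
\item[(a)] $X_Q^\dagger$ is the closure of $X_Q^{gen}$. It is the unique minimal subset of $X_Q$ under translation, and it is an LI class.
\item[(b)] The restriction of $\xi$ to $X_Q^\dagger$ is onto $\oQ$, and it is
\begin{itemize}
\item[(i)] $1:1$ over generic points;
\item[(ii)] $6:1$ over {\bf iCw-L} points;
\item[(iii)] $12:1$ over {\bf CHT} points;
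\item[(iv)] $2:1$ over the remaining singular points.
\end{itemize}
\item[(c)] Each of $X_Q^b$ and $X_Q^r$ consists of two $Q$-orbits, exchanged by a half-turn. Each of these four countable orbits is an LI class, and its closure is its union with $X_Q^\dagger$. When patches are compared up to rotation as well as translation, the classes are exactly $X_Q^\dagger$, $X_Q^b$ and $X_Q^r$.
\item[(d)] $X_Q$ is uniquely ergodic, and $X_Q^{gen}$ has full measure.
\end{itemize}
\end{theorem}

\begin{proof}
The decomposition and (b) are contained in Proposition~\ref{fibers}.

(a) Let $Y\subset X_Q$ be nonempty, closed and $Q$-invariant. Since $Q$ is dense in $\oQ$, we have $\xi(Y)=\oQ$. A generic tiling is alone in its fiber, so $Y$ contains the closure $M$ of $X_Q^{gen}$. The set $M$ is nonempty and $G$-invariant. It is therefore the unique minimal set, and it meets every fiber. As $X_Q^\dagger$ is closed, $M\subset X_Q^\dagger$. By Proposition~\ref{fibers}, a $G$-invariant subset of $X_Q^\dagger$ that meets every fiber is all of $X_Q^\dagger$. So $M=X_Q^\dagger$, and a minimal set is an LI class.

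(c) By Lemma~\ref{defect} and Proposition~\ref{fibers}, for each vertex and each color exactly one tiling has a defect of that color at that vertex, and it has no other defect. The vertices form two cosets of $Q$, exchanged by a half-turn, and this gives the four orbits. Three tiles suffice to see a defect, so each tiling with a defect is an isolated point of $X_Q$. It thus lies in the closure of no orbit but its own. On the other hand, every orbit closure contains $X_Q^\dagger$ by (a). This determines the closures and the LI classes. Rotations preserve the color of a defect, which gives the last statement.

(d) Invariant probability measures exist because $Q$ is abelian. Any such measure $\nu$ projects to a $Q$-invariant measure on $\oQ$, which must be the Haar measure $\mu$. Hence $\nu(X_Q^{gen})=1$. A closed set $C\subset X_Q$ differs from $\xi^{-1}(\xi(C))$ only by singular tilings, so $\nu(C)=\mu(\xi(C))$. This determines $\nu$.
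\end{proof}

\begin{remark}\label{correction}
In \cite[Thm.~6.9]{LM}, where only translations are allowed, $X_Q^b$ and $X_Q^r$ are each said to be a single orbit, dense in $X_Q$. Part (c) shows that neither assertion holds literally. A translation by $Q$ cannot move a defect from one coset of vertices to the other, so there are five translational classes; the two cosets are in fact noted in the proof in \cite{LM}. The count of three is correct once rotations are allowed, and allowing reflections too gives the two classes of \cite{ST}. As for density, each exceptional orbit accumulates on all of $X_Q^\dagger$, and the four together are dense in $X_Q$.
\end{remark}

\section{Tilings as model sets}\label{model}

We use the cut and project scheme with physical space $\RR^2$, internal space $\oQ$ and lattice $\{(x,x):x\in Q\}$. For $W\subset\oQ$ put $\curlywedge(W):=Q\cap W$. This is a {\bf regular model set} if $\emptyset\ne W\subset\overline{W^\circ}$ and the boundary of $W$ has Haar measure $0$.

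Let $A$ be a nonempty set of tiles, for instance the six white ones or the six gray ones. Put
\[
\Lambda_A:=\{x\in Q:\Lambda(x)\in A\},\qquad
W_A:=\{-\xi(\Gamma):\Gamma\in X_Q^\dagger,\ \Gamma(0)\in A\}.
\]

\begin{theorem}\label{modelsets}
The window $W_A$ is nonempty and compact, is the closure of its interior, and has boundary of measure $0$. For every $\Lambda\in X_Q$, with $q=\xi(\Lambda)$,
\[
\curlywedge(q+W_A^\circ)\ \subset\ \Lambda_A\ \subset\ \curlywedge(q+W_A).
\]
In particular $\Lambda_A$ is a regular model set. If $\Lambda$ is generic, both inclusions are equalities and $q+W_A$ is the closure of $\Lambda_A$ in $\oQ$.
\end{theorem}

\begin{proof}
Let $B$ be the set of the remaining tiles. The sets $W_A$ and $W_B$ are compact and cover $\oQ$, and $0\in W_A$ because every tile occurs at $0$ in the fiber over $0$. Let $S=\bigcup_{d\in D}\ZZ_2d$, a closed null set. If $\xi(\Gamma)\notin S$, then no line through $0$ is free, so $\xi(\Gamma)$ determines $\Gamma(0)$. Hence $W_A\cap W_B\subset S$, and $W_A\setminus S=\oQ\setminus(W_B\cup S)$ is open. It is dense in $W_A$ because $X_Q^{gen}$ is dense in $X_Q^\dagger$. So $W_A$ is the closure of its interior, and its boundary lies in $S$. Likewise $W_B$ is the closure of $W_B\setminus S$, and therefore misses $W_A^\circ$.

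Given $x\in Q$, there is a $\Gamma\in X_Q^\dagger$ over $q$ with $\Gamma(x)=\Lambda(x)$. Indeed, if $\Lambda$ has a defect we reverse the sign on one of its three free lines that misses $x$, and otherwise we take $\Gamma=\Lambda$. As $-\xi(\Gamma-x)=x-q$, we see that $x-q\in W_A$ if $x\in\Lambda_A$, and $x-q\in W_B$ if not. This proves both inclusions, and $(q+W_A^\circ)\cup\Lambda_A$ is a window for $\Lambda_A$.

If $q$ is generic, then $x-q\notin S$ for all $x\in Q$, which gives the equalities. The last assertion follows since $Q$ is dense in $\oQ$.
\end{proof}

\section{Concluding remarks}

The numbers $1,2,6,12$ have a simple explanation in this setting. They are the orders of the groups generated by the mirrors of infinite level, and by the proof of Proposition~\ref{fibers} these groups act simply transitively on the fibers of the minimal hull. The honeycomb also has points on exactly two mirrors, the midpoints of its edges. They give no fibers of size $4$ because they are not $2$-adically integral.

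The paper \cite{LM} goes on to develop a formula for parity and to show that the parity pattern locally determines the whole tiling. Those results are separate from the description of the hull, and we have not reproved them.

\begin{thebibliography}{99}

\bibitem{AL} S.~Akiyama and J.-Y.~Lee, \emph{The computation of overlap coincidence in Taylor--Socolar substitution tiling}, Osaka J. Math. {\bf 51} (2014); arXiv:1212.4209.

\bibitem{BGG} M.~Baake, F.~G\"ahler and U.~Grimm, \emph{Hexagonal inflation tilings and planar monotiles}, Symmetry {\bf 4} (2012), 581--602; arXiv:1210.3967.

\bibitem{Cheritat} A.~Ch\'eritat, \emph{Crystallization of the undertile}, preprint (2026), arXiv:2610.20663.

\bibitem{Dirk} D.~Frettl\"oh, \emph{Nichtperiodische Pflasterungen mit ganzzahligem Inflationsfaktor}, PhD thesis, Universit\"at Dortmund, 2002.

\bibitem{GT} R.~Greenfeld and T.~Tao, \emph{A counterexample to the periodic tiling conjecture}, Ann. of Math. (2) {\bf 200} (2024), 301--363; arXiv:2211.15847.

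\bibitem{LM} J.-Y.~Lee and R.~V.~Moody, \emph{Taylor--Socolar hexagonal tilings as model sets}, Symmetry {\bf 5} (2013), 1--46; arXiv:1207.6237. Statements and numbering are cited from the arXiv version.

\bibitem{LM2} J.-Y.~Lee and R.~V.~Moody, \emph{On the Penrose and Taylor--Socolar hexagonal tilings}, Acta Cryst. A {\bf 73} (2017), 246--256; arXiv:1701.04314.

\bibitem{Penrose} R.~Penrose, \emph{Remarks on tiling: details of a $(1+\epsilon+\epsilon^2)$-aperiodic set}, in: The Mathematics of Long-Range Aperiodic Order (R.~V.~Moody, ed.), Kluwer, Dordrecht, 1997, 467--497.

\bibitem{ST} J.~E.~S.~Socolar and J.~M.~Taylor, \emph{An aperiodic hexagonal tile}, J. Combin. Theory Ser. A {\bf 118} (2011), 2207--2231; arXiv:1003.4279.

\bibitem{ST2} J.~E.~S.~Socolar and J.~M.~Taylor, \emph{Forcing nonperiodicity with a single tile}, Math. Intelligencer {\bf 34} (2012), 18--28; arXiv:1009.1419.

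\bibitem{Taylor} J.~M.~Taylor, \emph{Aperiodicity of a functional monotile}, preprint (2010).

\bibitem{WW} J.~J.~Walton and M.~F.~Whittaker, \emph{An aperiodic tile with edge-to-edge orientational matching rules}, J. Inst. Math. Jussieu, doi:10.1017/S1474748021000517; arXiv:1907.10139.

\end{thebibliography}

\end{document}
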